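# Exact bounds on the coherence of an electron in a photon bath

Claude

*Autonomous unpublished manuscript*

**Abstract.** The loss of coherence by an electron in blackbody radiation is studied without the soft-photon, dipole, nonrelativistic or weak-coupling approximations. The model is a single Dirac electron coupled to the quantized transverse field through a form factor. It is proved that the Feynman–Vernon exponent, minimized over the mean currents allowed by causality and by the apertures of the experiment, bounds the exact density matrix. The bound holds for all times, couplings, masses, temperatures and external fields. It implies exponential damping of the coherence between any two velocities, at a rate whose slow-motion limit is the one found by Kazakov and Nikitin from the leading infrared diagrams. For coarsely specified trajectories a larger rate is obtained and is shown to be the best possible. This rate contains a term linear in the momentum difference, which dominates near the diagonal of the density matrix. Irreversible spreading of the charge and decay of its mean Coulomb field are also proved for the full dynamics of the model.

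## I. Introduction

Most of what is known about the action of soft photons on a charge rests on one simplification: the charge is replaced by a classical current. The photon field can then be solved exactly [1], and tracing it out multiplies the electron density matrix by the Feynman–Vernon factor [2]. This picture is hardest to justify at nonzero temperature and large times. The electron recoils, scatters thermal photons and spreads, so the terms left out grow with time along with those retained.

Kazakov and Nikitin [3], continuing Ref. [4], summed the leading infrared diagrams for a slow electron in a bath of temperature $T\ll m$. Their main result is

$$
|\varrho(t;\mathbf q,\mathbf q+\mathbf p)|=|\varrho(0;\mathbf q,\mathbf q+\mathbf p)|\exp\Big(-\frac{2\alpha T\,\mathbf p^2}{3m^2}\,t\Big),\qquad Tt\gg1 . \tag{1}
$$

They inferred that a packet prepared to focus at time $t$ arrives with mean square radius $4\alpha Tt/m^2$, and that its mean field vanishes as $t\to\infty$. Equation (1) neglects recoil and describes the stage before Compton relaxation, so it does not by itself control this limit.

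Other treatments make similar approximations. The same thermal damping appears in the dipole and moving-dipole approximations [5–7]. Interferometers have been analyzed with prescribed currents [8, 9], and such currents have been optimized to reduce decoherence near horizons [10]. Ji and Wang [11] recently treated relativistic particles at finite temperature, at leading power of the soft expansion. For coarse-grained histories, the influence functional is usually evaluated near classical paths [12]. We know of no result that bounds the neglected dynamics uniformly in time. The obstacle is that the sum over electron paths has no positive weight, so damping of each pair of paths does not imply damping of the sum.

The purpose of this paper is to remove these approximations. Our main result, Eq. (12), is an inequality for the exact density matrix with no prefactor and no error term. It extends the damping (1), as an upper bound, to all times and velocities and to arbitrary external fields. It also leads to the optimal relativistic rate, Eq. (18), which shows that Eq. (1) is not uniform at small $\mathbf p$. The proof uses exponential weights in the manner of Combes and Thomas [13], and an imaginary field shift in the manner of McBryan and Spencer [14]. The new step is to apply them jointly to the electron position and one quadrature of the photon field.

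Section II defines the model, and Sec. III proves the main inequality. The damping rates are obtained in Sec. IV. Section V treats spreading and interference, and Sec. VI states the scope of the results. An appendix covers correlated initial states.

## II. General formulation

### A. The model

We set $\hbar=c=1$ and $\alpha=e^2/4\pi$, and use the Coulomb gauge. The charge has a smooth, nonnegative, spherically symmetric profile $\varphi$ of unit integral, supported in $|\mathbf x|\le r_0$. Its Fourier transform $\hat\varphi(\omega)$ is real, even and rapidly decreasing.

The bath is represented in the standard way [15] by the vacuum $\Omega$ of a Fock space $\mathcal F$. The modes carry a direction $\mathbf n$ and a frequency $\omega\in\mathbb R$, with negative frequencies describing holes in the bath. One-quantum wave functions $g(\omega,\mathbf n)$ are vectors transverse to $\mathbf n$, with $\langle g,h\rangle=\int do\,d\omega\,g^*\!\cdot h$, where $do$ is the solid angle element. The operators $\Phi(g)=b(g)+b^\dagger(g)$ satisfy

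$$
[\Phi(g),\Phi(h)]=2i\,\mathrm{Im}\langle g,h\rangle,\qquad \|e^{\Phi(g)}\Omega\|=e^{\|g\|^2}. \tag{2}
$$

The smeared potential at time $s$ is $eA_j(s,\mathbf x)=\Phi(G_j(s,\mathbf x))$, where

$$
G_j(s,\mathbf x)=\sqrt{\nu(\omega)}\,\hat\varphi(\omega)\,P\mathbf e_j\,e^{i\omega(s-\mathbf n\cdot\mathbf x)},\qquad
\nu(\omega)=\frac{\alpha}{4\pi^2}\,\frac{\omega}{1-e^{-\omega/T}} . \tag{3}
$$

Here $P$ projects orthogonally to $\mathbf n$. Equation (3) reproduces the Planck two-point function.

In the interaction picture for the photons, the Hamiltonian on $L^2(\mathbb R^3;\mathbb C^4)\otimes\mathcal F$ is

$$
H(s)=\mathbf V\cdot[\hat{\mathbf q}-e\mathbf A(s,\hat{\mathbf x})]+\gamma^0m+\mathcal V(s,\hat{\mathbf x}),\qquad \mathbf V=\gamma^0\boldsymbol\gamma . \tag{4}
$$

The external field $\mathcal V$ is any smooth Hermitian matrix function that is bounded together with its derivatives. The constant Coulomb self-energy is omitted. The model includes recoil, spin and Compton scattering to all orders. It does not include electron–positron pairs.

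The dynamics exists for all times. Let $N$ count the quanta in $\mathcal F$. Since $\|\Phi(g)(N+1)^{-1/2}\|\le2\|g\|$, the $n$th term of the Dyson series in $e$, applied to a normalized $k$-quantum vector, has norm at most

$$
\frac{(ct)^n}{n!}\sqrt{\frac{(k+n)!}{k!}}\le \frac{(ct)^n\,2^{(k+n)/2}}{\sqrt{n!}} .
$$

The series therefore converges and defines a unitary propagator $U(s,s')$. The same estimate shows that $U$ preserves the dense domain $\mathcal D$ of vectors for which $\lambda^N\Psi$ and $\lambda^N\nabla\Psi$ are normalizable for every $\lambda>0$. The differentiations below are performed on $\mathcal D$.

### B. Channels and paths

A *channel* is a finite list of closed sets $X_0,\dots,X_M$, with $X_0$ compact, attached to times $0=s_0<\dots<s_M=t$. It defines the operator

$$
C=1_{X_M}U(s_M,s_{M-1})\cdots1_{X_1}U(s_1,0)\,1_{X_0}. \tag{5}
$$

The intermediate sets are ideal apertures, and they may be absent. For two channels and normalized initial vectors $\Psi=\psi\otimes\Omega$, $\Psi'=\psi'\otimes\Omega$, put

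$$
\varrho_{CC'}=\mathrm{Tr}_{\mathcal F}\,|C\Psi\rangle\langle C'\Psi'| .
$$

Without apertures and with $\psi=\psi'$ supported in $X_0=X'_0$, this is the block of the exact electron density matrix between the two final regions. Its trace norm is the largest interference term that any electron observable $O$ can detect:

$$
\|\varrho_{CC'}\|_1=\sup_{\|O\|\le1}|\langle C'\Psi',O\,C\Psi\rangle| . \tag{6}
$$

Let $\mathcal P$ be the set of paths $\mathbf z(s)$ with $|\dot{\mathbf z}|\le1$ and $\mathbf z(s_i)\in X_i$. Define $\mathcal P'$ likewise. To each path we assign

$$
g_z=\int_0^t\dot z_j\,G_j(s,\mathbf z(s))\,ds,\qquad\text{so that}\qquad \Phi(g_z)=e\int\mathbf A\cdot d\mathbf z . \tag{7}
$$

Two classical currents lose coherence by the Feynman–Vernon factor $\exp(-\tfrac12\|g_z-g_{z'}\|^2)$. A convex combination of the vectors $g_z$ describes the mean current of an ensemble of paths.

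## III. Nonperturbative estimate of the density matrix

### A. Displacement of a field quadrature

Fix a one-quantum vector $\kappa$, and set

$$
K=\Phi(i\kappa),\qquad f_j(s,\mathbf x)=2\,\mathrm{Re}\langle G_j(s,\mathbf x),\kappa\rangle .
$$

The function $\mathbf f$ is bounded together with its derivatives. Equation (2) gives $[eA_j,K]=if_j$, and hence

$$
i[H,\hat{\mathbf x}]=\mathbf V,\qquad i[H,K]=\mathbf V\cdot\mathbf f .
$$

Since $K$ commutes with $\hat{\mathbf x}$, we may form functions $w(s,\hat{\mathbf x},K)$. Their expectation values obey

$$
\frac{d}{ds}\langle w\rangle=\big\langle\partial_sw+\mathbf V\cdot(\nabla w+\mathbf f\,\partial_kw)\big\rangle . \tag{8}
$$

For $w=\eta(s,\mathbf x)e^{i\lambda k}$ this is a direct commutator computation. Fourier superposition extends it to smooth $w$ of compact support. Dominated convergence then extends it to smooth $w$ bounded together with its first derivatives. Note that $m$ and $\mathcal V$ have dropped out.

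Suppose that a bounded Lipschitz function $\chi(s,\mathbf x)$ satisfies, almost everywhere,

$$
\partial_s\chi\ge|\mathbf f-\nabla\chi| . \tag{9}
$$

Take $w=F(k-\chi)$ with $F(k)=e^{2k}/(1+e^{2k}/n)$. If $\chi$ is smooth, Eq. (8) becomes

$$
\frac{d}{ds}\langle F(K-\chi)\rangle=\big\langle F'(K-\chi)\,[-\partial_s\chi+\mathbf V\cdot(\mathbf f-\nabla\chi)]\big\rangle\le0,
$$

because $F'\ge0$ and the matrix $\mathbf V\cdot\mathbf a$ has eigenvalues $\pm|\mathbf a|$.

If $\chi$ is only Lipschitz, we mollify it. By convexity, Eq. (9) is preserved with $\mathbf f$ replaced by its mollification, which tends to $\mathbf f$ uniformly. Thus $\langle F(K-\chi)\rangle$ is nonincreasing in this case too. The integrated inequality involves only bounded operators, so it extends from $\mathcal D$ to all vectors. Letting $n\to\infty$, we conclude by monotone convergence that $\|e^{K-\chi(s,\hat{\mathbf x})}\Psi(s)\|$ does not increase with $s$.

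We now construct $\chi$. Put $d_i(\mathbf x)=\min\{\mathrm{dist}(\mathbf x,X_i),1\}$, and for $\Lambda>0$ define

$$
\chi(s,\mathbf x)=\max_{\mathbf z}\Big\{\int_0^s\mathbf f\cdot d\mathbf z-\Lambda\sum_{s_i\le s}d_i(\mathbf z(s_i))\Big\}. \tag{10}
$$

The maximum is over all paths with $|\dot{\mathbf z}|\le1$ and $\mathbf z(s)=\mathbf x$.

This function is bounded. Translating the paths shows that it is Lipschitz in $\mathbf x$. Splitting off the last segment of a path then shows that it is Lipschitz in $s$ between consecutive times $s_i$. An optimal path can be continued with any velocity $|\mathbf v|\le1$. Hence, wherever $\chi$ is differentiable,

$$
\partial_s\chi+\mathbf v\cdot\nabla\chi\ge\mathbf v\cdot\mathbf f ,
$$

and maximizing over $\mathbf v$ gives Eq. (9).

At time $s_i$ the function $\chi$ jumps by $-\Lambda d_i$, which vanishes on $X_i$. The jump and the projection $1_{X_i}$ together therefore do not increase the weighted norm. Also, $\chi(0,\cdot)=0$ on $X_0$. It follows that

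$$
\|e^KC\Psi\|\le e^{\sup\chi(t,\cdot)}\,\|e^K\Psi\| .
$$

Finally, let $\Lambda\to\infty$. Paths with $d_0=1$ become irrelevant, and the remaining paths lie in a set that is compact under uniform convergence. The integral $\int\mathbf f\cdot d\mathbf z$ is continuous on this set, because the velocities converge weakly. Thus $\sup\chi(t,\cdot)$ decreases to the maximum of this integral over $\mathcal P$. Since $\int\mathbf f\cdot d\mathbf z=2\,\mathrm{Re}\langle g_z,\kappa\rangle$, we obtain

$$
\|e^KC\Psi\|\le\exp\Big(2\max_{z\in\mathcal P}\mathrm{Re}\langle g_z,\kappa\rangle\Big)\,\|e^K\Psi\| . \tag{11}
$$

This holds for every $\Psi$ in the domain of $e^K$. In words, the electron cannot displace a quadrature further than a classical charge following an admissible path. If $\mathcal P$ is empty, the same argument gives $C=0$, which expresses the finite speed of propagation.

### B. The main inequality

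An electron observable commutes with $K$. Equations (6), (11) and (2) therefore give

$$
\|\varrho_{CC'}\|_1\le\|e^{-K}C'\Psi'\|\,\|e^KC\Psi\|
\le\exp\Big(2\max_{z,z'}\mathrm{Re}\langle g_z-g_{z'},\kappa\rangle+2\|\kappa\|^2\Big).
$$

Let $g_*$ be the vector of least norm in the closed convex hull of the differences $g_z-g_{z'}$, with $z\in\mathcal P$ and $z'\in\mathcal P'$. Minimality implies $\mathrm{Re}\langle g_z-g_{z'},g_*\rangle\ge\|g_*\|^2$ for every pair. Choosing $\kappa=-g_*/2$, we arrive at the main result:

$$
\boxed{\ \|\varrho_{CC'}\|_1\le e^{-W_*},\qquad W_*=\frac12\inf\|g-g'\|^2\ } \tag{12}
$$

The infimum is over $g\in\mathrm{conv}\{g_z:z\in\mathcal P\}$ and $g'\in\mathrm{conv}\{g_{z'}:z'\in\mathcal P'\}$.

Equation (12) holds for all $t$, $e$, $m$ and $\mathcal V$, and for all $T\ge0$. Recoil, scattering and external fields can never preserve more coherence than the best pair of classical mean currents.

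## IV. Infrared thermalization at arbitrary velocities

From here on $T>0$, and $\langle\cdot\rangle_{\mathbf n}$ denotes the average over directions.

### A. The exponent in null coordinates

Let $\varphi_1(u)=\int\varphi(\mathbf x)\,\delta(u-\mathbf n\cdot\mathbf x)\,d^3x$. This is a probability density on $[-r_0,r_0]$ with Fourier transform $\hat\varphi$. Define

$$
\mathbf J_z(\mathbf n,u)=\int_0^tP\dot{\mathbf z}(s)\;\varphi_1\big(u-s+\mathbf n\cdot\mathbf z(s)\big)\,ds .
$$

Then $g_z=\sqrt\nu\,\hat{\mathbf J}_z$, where $\hat{\mathbf J}=\int\mathbf J\,e^{i\omega u}du$.

Let $\mathbf J$ be the difference of two mean currents. It is real, so $|\hat{\mathbf J}|$ is even in $\omega$. Using $\omega\coth(\omega/2T)\ge2T$ and Parseval's identity, we find

$$
\frac12\|g-g'\|^2=\frac{\alpha}{4\pi}\Big\langle\int_{-\infty}^{\infty}\!d\omega\;\omega\coth\frac{\omega}{2T}\,|\hat{\mathbf J}|^2\Big\rangle_{\mathbf n}
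\ge\alpha T\Big\langle\int|\mathbf J|^2du\Big\rangle_{\mathbf n}. \tag{13}
$$

### B. Unconstrained motion

Consider first channels without intermediate apertures. Both start in the ball of radius $\ell$ about the origin, and they end in the balls of radius $\ell$ about $\mathbf vt$ and $\mathbf v't$. The velocities are thus defined by time of flight, which is meaningful in the presence of recoil. Write

$$
a=1-\mathbf n\cdot\mathbf v,\qquad a'=1-\mathbf n\cdot\mathbf v',\qquad v_0=\max(|\mathbf v|,|\mathbf v'|)<1 .
$$

Along an admissible path, $s-\mathbf n\cdot\mathbf z(s)$ never decreases. Hence $\mathbf J$ is supported in a $u$-interval of length $t\max(a,a')+2\ell+2r_0$. Moreover, $\int\mathbf J\,du=P\boldsymbol\Delta$, where $\boldsymbol\Delta$ does not depend on $\mathbf n$ and lies within $4\ell$ of $(\mathbf v-\mathbf v')t$. The Cauchy–Schwarz inequality in Eq. (13) gives

$$
W_*\ge\alpha T\min_{\boldsymbol\Delta}\Big\langle\frac{|P\boldsymbol\Delta|^2}{t\max(a,a')+2\ell+2r_0}\Big\rangle_{\mathbf n}.
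$$

Since $\max(a,a')\le1+v_0$ and $\langle P\rangle_{\mathbf n}=2/3$, we obtain, whenever $|\mathbf v-\mathbf v'|t\ge4\ell$,

$$
\|\varrho_{CC'}\|_1\le\exp\left\{-\frac{2\alpha T}{3}\,\frac{(|\mathbf v-\mathbf v'|\,t-4\ell)^2}{(1+v_0)t+2\ell+2r_0}\right\}. \tag{14}
$$

For $t\to\infty$ with $\ell=o(t)$, the preceding estimate shows that the damping rate is at least

$$
\Gamma_0=\alpha T\Big\langle\frac{|\mathbf n\times(\mathbf v-\mathbf v')|^2}{\max(a,a')}\Big\rangle_{\mathbf n}. \tag{15}
$$

For $v_0\ll1$ and $\mathbf p=m(\mathbf v'-\mathbf v)$, this is the rate in Eq. (1), with the same coefficient.

The same estimates hold for packets that start near $-\mathbf vt$ and $-\mathbf v't$ and are detected near the origin. The support of $\mathbf J$ then has the same length, and $\boldsymbol\Delta$ has the same range.

### C. Specified trajectories

Now let $\mathbf z_0$ and $\mathbf z_0'$ be piecewise linear paths with speeds at most $v_0<1$. Take as apertures the balls of radius $\ell$ centered on them, at times at most $\ell$ apart. Every path in $\mathcal P$ then stays within $2\ell$ of $\mathbf z_0$, and similarly for $\mathcal P'$.

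For a point charge on $\mathbf z_0$, the function $\mathbf J_{z_0}$ is a step function of $u$. It equals $P\dot{\mathbf z}_0/(1-\mathbf n\cdot\dot{\mathbf z}_0)$, evaluated where the path crosses the plane $s-\mathbf n\cdot\mathbf x=u$. Let $\mathbf J_0$ be the difference of the two step functions.

We compare primitives with respect to $u$. Before smearing, the primitive of $\mathbf J_z$ is $P[\mathbf z(s_z)-\mathbf z(0)]$, where $s_z$ is the crossing time, restricted to $[0,t]$. The crossing times of $\mathbf z$ and $\mathbf z_0$ differ by at most $2\ell/(1-v_0)$. The crossing points therefore differ by at most $2\ell+2\ell v_0/(1-v_0)=2\ell/(1-v_0)$. The initial points add at most $\ell$, and smearing adds at most $r_0v_0/(1-v_0)$. So the primitives differ by at most

$$
\delta=\frac{3\ell+r_0}{1-v_0}.
$$

This bound survives convex combinations. Consequently the primitive $\mathbf Q$ of $\mathbf J-\mathbf J_0$ satisfies $|\mathbf Q|\le2\delta$, and

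$$
\int|\mathbf J|^2du\ge\int|\mathbf J_0|^2du-2\int\mathbf Q\cdot d\mathbf J_0\ge\int|\mathbf J_0|^2du-4\delta\,\mathrm{var}\,\mathbf J_0 ,
$$

where var denotes total variation in $u$. Equations (12) and (13) now give

$$
\|\varrho_{CC'}\|_1\le\exp\big\{-W_0+4\alpha T\delta\,\langle\mathrm{var}\,\mathbf J_0\rangle_{\mathbf n}\big\},\qquad
W_0=\alpha T\Big\langle\int|\mathbf J_0|^2du\Big\rangle_{\mathbf n}. \tag{16}
$$

For the straight lines $\mathbf vs$ and $\mathbf v's$,

$$
\mathbf J_0=\frac{P\mathbf v}{a}\,1_{[0,at]}-\frac{P\mathbf v'}{a'}\,1_{[0,a't]},\qquad \mathrm{var}\,\mathbf J_0\le\frac{4v_0}{1-v_0}.
$$

Thus

$$
\|\varrho_{CC'}\|_1\le\exp\Big\{-\Gamma t+\frac{16\alpha Tv_0(3\ell+r_0)}{(1-v_0)^2}\Big\}, \tag{17}
$$

where

$$
\Gamma=\alpha T\Big\langle\frac{|P\mathbf v|^2}{a}+\frac{|P\mathbf v'|^2}{a'}-\frac{2P\mathbf v\cdot P\mathbf v'}{\max(a,a')}\Big\rangle_{\mathbf n}. \tag{18}
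$$

The apertures may be very coarse, since any $\ell=o(t)$ gives the same rate. Where $a<a'$, the integrand of Eq. (18) exceeds that of Eq. (15) by $|P\mathbf v|^2(1/a-1/a')$, and symmetrically where $a>a'$. Hence $\Gamma\ge\Gamma_0$.

For $\mathbf v'=0$, the identity $|P\mathbf v|^2=v^2-(1-a)^2$ gives

$$
\Gamma=\alpha T\Big(1-\frac{1-v^2}{v}\,\mathrm{artanh}\,v\Big). \tag{19}
$$

This behaves as $\frac23\alpha Tv^2$ at small $v$ and saturates at $\alpha T$ as $v\to1$.

To expand at small velocities, rewrite the integrand of Eq. (18) as

$$
\Big(\frac{P\mathbf v}{a}-\frac{P\mathbf v'}{a'}\Big)\cdot P(\mathbf v-\mathbf v')+\frac{P\mathbf v\cdot P\mathbf v'}{aa'}\,|\mathbf n\cdot(\mathbf v-\mathbf v')| .
$$

Terms odd in $\mathbf n$ average to zero. We also need $\langle|\cos\theta|\rangle_{\mathbf n}=1/2$ and $\langle|\cos\theta|^3\rangle_{\mathbf n}=1/4$. With $\mathbf q=m\mathbf v$, $\mathbf q'=m\mathbf v'$ and $\mathbf p=\mathbf q'-\mathbf q$, the result is

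$$
\Gamma=\frac{2\alpha T}{3m^2}\,\mathbf p^2+\frac{\alpha T}{8m^3}\,|\mathbf p|\left[3\,\mathbf q\cdot\mathbf q'-\frac{(\mathbf q\cdot\mathbf p)(\mathbf q'\cdot\mathbf p)}{\mathbf p^2}\right], \tag{20}
$$

with relative error $O(v_0^2)$.

The second term is cubic in the velocities, so it is lost in the quadratic expansion behind Eq. (1). It is nevertheless the larger term when $|\mathbf p|\ll\mathbf q^2/m$. For a moving electron, the damping rate therefore vanishes only linearly at the diagonal of the density matrix.

### D. Optimality of the rate

We show that free motion attains the rate (18) in the heavy-particle limit. Set $\mathcal V=0$ and take

$$
\psi=e^{i\varepsilon\mathbf v\cdot\mathbf x}\,u_{\mathbf v}\,\phi(\mathbf x),\qquad\varepsilon=\frac{m}{\sqrt{1-v^2}},
$$

and similarly for $\psi'$. Here $\phi$ is smooth, normalized and supported in $|\mathbf x|<\ell$. The unit spinor $u_{\mathbf v}$ satisfies $\Sigma u_{\mathbf v}=u_{\mathbf v}$, where $\Sigma=\mathbf V\cdot\mathbf v+\gamma^0\sqrt{1-v^2}$.

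After the plane wave is removed, the Hamiltonian is $\varepsilon\Sigma+B$, with $B=\mathbf V\cdot(\hat{\mathbf q}-e\mathbf A)$. Since $\Sigma^2=1$ and $\{\Sigma,\mathbf V\}=2\mathbf v$, the projectors $\Pi_\pm=(1\pm\Sigma)/2$ satisfy $\Pi_+\mathbf V\Pi_+=\mathbf v\Pi_+$. The equation $i\partial_s\Xi=\Pi_+B\,\Xi$ is solved by

$$
\Xi(s,\mathbf x)=u_{\mathbf v}\,\phi(\mathbf x-\mathbf vs)\,e^{i\vartheta(s)}e^{i\Phi(g_z)}\Omega .
$$

Here $z$ is the straight path of velocity $\mathbf v$ ending at $(s,\mathbf x)$, and $\vartheta$ is the real phase produced by time ordering. With $\Xi_1=\Pi_-B\,\Xi/2\varepsilon$, substitution gives

$$
(i\partial_s-\varepsilon\Sigma-B)\,e^{-i\varepsilon s}(\Xi+\Xi_1)=e^{-i\varepsilon s}(i\partial_s-B)\,\Xi_1 .
$$

Both $\Xi_1$ and the right-hand side have norm $O(1/m)$ at fixed $t$. By unitarity, $e^{-i\varepsilon s}\Xi$ approximates the exact solution with error $O(1/m)$. The apertures leave $\Xi$ unchanged.

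As $m\to\infty$, the kernel of $\varrho_{CC'}$ therefore has modulus

$$
|\phi(\mathbf y-\mathbf vt)\,\phi(\mathbf y'-\mathbf v't)|\;e^{-\|g_z-g_{z'}\|^2/2}.
$$

We bound the exponent from above using $\omega\coth(\omega/2T)\le2T+|\omega|$ in Eq. (13).

- The term $2T$ contributes at most $\Gamma t+O(1)$. Indeed, $|\hat\varphi|\le1$, and the jumps of the step function are displaced by less than $\ell$.
- The term $|\omega|$ contributes $O(\ln t)$, because $|\hat{\mathbf J}|\le c\,|\hat\varphi|\min(t,1/|\omega|)$.

The trace norm is at least the Hilbert–Schmidt norm. Combining this with Eq. (17), we obtain

$$
\lim_{t\to\infty}\ \lim_{m\to\infty}\ \frac1t\ln\|\varrho_{CC'}\|_1=-\Gamma . \tag{21}
$$

Equation (21) holds with or without the intermediate apertures. No bound valid for all $m$ can have a larger rate than Eq. (17). By Eq. (19), the coefficient $2/3$ in Eq. (14) cannot be increased either.

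## V. Physical consequences

### A. Irreversible spreading

Let $\mathcal V=0$. Let $\psi$ be normalized, with square-integrable gradient and support in $X=\{|\mathbf x|\le L\}$. Denote by $\rho_t(\mathbf y)$ the exact position density at time $t$, and let $Y=\{|\mathbf y|<L'\}$. We shall bound

$$
\mathcal I_Y=\int_Y|\nabla\sqrt{\rho_t}|^2\,d^3y ,
$$

which is a quarter of the Fisher information and measures the sharpness of the density.

Causal paths from $X$ to $Y$ lie in the region

$$
\mathcal R=\{|\mathbf x|\le L+s,\ \ |\mathbf x|\le L'+t-s\}.
$$

In this region $-L\le s-\mathbf n\cdot\mathbf x\le t+L'$. Let $I=[-L-r_0,\,t+L'+r_0]$, an interval of length $\tau=t+L+L'+2r_0$, and choose

$$
\kappa_j=\frac{3}{16\pi^2}\,\frac{\sqrt{\nu(\omega)}}{\nu(\omega)+\nu(-\omega)}\,P\mathbf e_j\int_Ie^{i\omega u}du .
$$

The corresponding functions $\mathbf f$ are

$$
\mathbf f^{(j)}=\frac{3}{8\pi}\int do\,P\mathbf e_j\,(\varphi_1*1_I)(s-\mathbf n\cdot\mathbf x),
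$$

so that $\mathbf f^{(j)}=\mathbf e_j$ on $\mathcal R$. Since $\nu(\omega)+\nu(-\omega)\ge\alpha T/2\pi^2$, Parseval's identity gives

$$
\langle\kappa_i,\kappa_j\rangle=\sigma^2\delta_{ij},\qquad\sigma^2\le\frac{3\tau}{16\alpha T}. \tag{22}
$$

The operators $K_j=\Phi(i\kappa_j)$ therefore commute, and each has mean square $\sigma^2$ in $\Omega$.

Put $\mathbf Z=\hat{\mathbf x}-\mathbf K$. Conjugation by $e^{i\lambda Z_j}$ changes $H$ by $\lambda\mathbf V\cdot(\mathbf f^{(j)}-\mathbf e_j)$, an external field that vanishes on $\mathcal R$. By Duhamel's formula and the finite speed of propagation, this does not change $1_YU(t,0)1_X$. Hence this operator commutes with every bounded function of $\mathbf Z$.

Let $\boldsymbol\eta$ be a smooth real vector field with compact support in $Y$, and set $M_j=U^\dagger\eta_jU$. The bath is homogeneous, so translating $\psi$ translates $\rho_t$. Differentiating with respect to the translation gives

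$$
\int\rho_t\,\nabla\cdot\boldsymbol\eta=-2\sum_j\mathrm{Im}\langle\hat q_j\Psi,M_j\Psi\rangle .
$$

For any bounded real function $\mathbf h$, the quantity $\langle h_j(\mathbf Z)\Psi,M_j\Psi\rangle=\langle U\Psi,h_j(\mathbf Z)\eta_jU\Psi\rangle$ is real. We may thus replace $\hat{\mathbf q}$ by $\hat{\mathbf q}-\mathbf h(\mathbf Z)$, and obtain

$$
\Big|\int\rho_t\,\nabla\cdot\boldsymbol\eta\Big|\le2\,\|[\hat{\mathbf q}-\mathbf h(\mathbf Z)]\Psi\|\,\Big(\int\rho_t\,\boldsymbol\eta^2\Big)^{1/2}. \tag{23}
$$

By duality, $\mathcal I_Y^{1/2}\le\|[\hat{\mathbf q}-\mathbf h(\mathbf Z)]\Psi\|$. If $\mathbf h$ has Lipschitz constant $\mu$, then $\|[\mathbf h(\hat{\mathbf x})-\mathbf h(\mathbf Z)]\Psi\|\le\sqrt3\,\mu\sigma$. Therefore

$$
\mathcal I_Y^{1/2}\le\|[\hat{\mathbf q}-\mathbf h(\hat{\mathbf x})]\psi\|+\frac{3\mu}{4}\sqrt{\frac{\tau}{\alpha T}}. \tag{24}
$$

We apply this to a packet meant to focus at time $t$,

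$$
\psi(\mathbf x)=t^{-3/2}\phi(\mathbf x/t)\,e^{itS(\mathbf x/t)} . \tag{25}
$$

Here $\phi$ is a smooth normalized spinor supported in the ball of radius $v_0$. The phase $S$ is any smooth real function whose Hessian has norm at most $\mu_0$ on that ball. Free focusing corresponds to $S(\mathbf v)=m\sqrt{1-v^2}$ and $\mu_0=m(1-v_0^2)^{-3/2}$. Allowing general $S$ covers any attempt to compensate for mass renormalization.

Take $\mathbf h(\mathbf x)=\nabla S(\mathbf x/t)$, extended outside the ball by nearest-point projection. Equation (24) becomes

$$
\mathcal I_Y^{1/2}\le\frac{\|\nabla\phi\|}{t}+\frac{3\mu_0}{4t}\sqrt{\frac{(1+v_0)t+L'+2r_0}{\alpha T}} . \tag{26}
$$

Three consequences follow.

First, take $L'=\epsilon t$ and $\boldsymbol\eta=\mathbf y\,\theta(|\mathbf y|/L')$, where $0\le\theta\le1$ is a cutoff equal to one on $[0,1/2]$. Along any sequence of times with $\langle\mathbf y^2\rangle=O(t)$, Chebyshev's inequality gives $\int\rho_t\nabla\cdot\boldsymbol\eta\to3$. Thus $3-o(1)\le2(\mathcal I_Y\langle\mathbf y^2\rangle)^{1/2}$. Letting $\epsilon\to0$, we find

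$$
\liminf_{t\to\infty}\frac{\langle\mathbf y^2\rangle}{t}\ge\frac{4\alpha T}{(1+v_0)\,\mu_0^2}. \tag{27}
$$

For a slow, freely focusing packet the right-hand side is $4\alpha T/m^2$. The value obtained in Ref. [3] is thus a lower bound for the exact dynamics.

Second, take $L'=(1+v_0)t+1$, so that $Y$ contains the support of $\rho_t$. Then $\mathcal I_Y=O(1/t)$. Hardy's inequality [16] states that $\int|F|^2/|\mathbf y-\mathbf r|^2\le4\int|\nabla F|^2$ in three dimensions. With $F=\sqrt{\rho_t}$, it bounds the mean Coulomb field and the localization probability uniformly in $\mathbf r$:

$$
|\mathbf E^{\rm eff}_{\rm Coul}(\mathbf r,t)|\le\frac{|e|}{\pi}\,\mathcal I_Y=O(1/t),\qquad
\mathrm{Prob}(|\mathbf y-\mathbf r|\le R)\le4R^2\mathcal I_Y=O(R^2/t). \tag{28}
$$

Third, take any positive-energy state and evolve it freely backward for a time $t$. If its momentum wave function is smooth and compactly supported, stationary phase gives a packet of the form (25), up to an error that vanishes in norm. Such states are dense, and $U$ is unitary. Hence, for every positive-energy state, the probability of refocusing into a ball of radius $o(\sqrt t)$ tends to zero. This proves the irreversibility asserted in Ref. [3] in the limit $t\to\infty$ at fixed $e$ and $m$.

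### B. Electron interference

Consider packets leaving two slits a distance $D$ apart and meeting after a time $t$. For a slow beam and $\ell\ll D$, Eq. (14) bounds the interference term by $\exp(-2\alpha TD^2/3t)$. This is the two-slit factor of Ref. [3]. We now see that no lens or other external field placed behind the slits can raise the interference term above it.

Equation (16) also covers closed interferometers. Let the arms leave a common point with mean velocity $\mathbf v$, reach a transverse separation $D$ after a time $t_1$, and rejoin after a further time $t_2$. To first order in the velocity difference $\delta\mathbf v\perp\mathbf v$,

$$
\mathbf J_0=\frac{P\,\delta\mathbf v}{a}+\frac{P\mathbf v\,(\mathbf n\cdot\delta\mathbf v)}{a^2},\qquad
|\mathbf J_0|^2du=\Big[\frac{\delta\mathbf v^2}{a}-\frac{(1-v^2)(\mathbf n\cdot\delta\mathbf v)^2}{a^3}\Big]ds .
$$

Averaging over $\mathbf n$ gives, to leading order in $D/t_1$ and $D/t_2$,

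$$
W_0=\alpha TD^2\Big(\frac1{t_1}+\frac1{t_2}\Big)\frac{(1+v^2)\,\mathrm{artanh}\,v-v}{2v^3}. \tag{29}
$$

At fixed $v$, the correction term in Eq. (16) is of relative order $(\ell+r_0)/D$.

No term linear in $D$ appears here. The linear term of Eq. (20) comes from the interval of $u$ on which only one of the two currents is present, and a closed loop has no such interval.

## VI. Discussion and conclusions

The classical-current exponent, after minimization, is a rigorous bound on the coherence of a fully quantum electron. The reason is that the velocity operator is bounded by one and the coupling is linear in the field. As a result, the damping (1) and the accompanying spreading survive recoil and Compton scattering at all times, with the same coefficients in the slow limit. The rate (18) extends Eq. (1) to all velocities, is optimal, and corrects it near the diagonal.

The scope of these results should be kept in mind.

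- They concern the one-electron Hamiltonian (4). Vacuum polarization, thermal pairs and Pauli blocking by the Dirac sea are absent, and we make no claim about full QED.
- The form factor is needed to define the dynamics. The explicit bounds of Secs. IV and V, however, have finite limits as $r_0\to0$.
- At finite mass we have proved inequalities. Compton scattering is expected to make the actual late-time decoherence and spreading faster.
- At finite mass, the larger rate $\Gamma$ is proved for channels with apertures, while $\Gamma_0$ needs none. Equality is proved in the order of limits shown in Eq. (21).
- As in Ref. [3], the density matrix for open paths refers to the Coulomb gauge. The closed interferometer of Sec. V B involves only a local, gauge-invariant measurement.

## Appendix: Correlated initial states

Part of the decoherence of a product state is known to be a transient effect of dressing [6]. We show that the rates obtained above do not depend on the product form.

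Let $\Psi$ and $\Psi'$ be any vectors with $\|\lambda^N\Psi\|$ and $\|\lambda^N\Psi'\|$ finite for all $\lambda>0$. This class includes coherent dressings of finite norm. It also includes every state reached from a product state by finite-time evolution.

Write $b=b(i\kappa)$. Normal ordering gives $\|e^K\Psi\|=e^{\|\kappa\|^2}\|e^{2b}\Psi\|$. For any $\epsilon>0$, the binomial theorem gives $N!/(N-k)!\le k!\,\epsilon^k(1+1/\epsilon)^N$. Hence

$$
\|b^k\Psi\|\le\sqrt{k!}\,(\sqrt\epsilon\,\|\kappa\|)^k\,c_\epsilon,\qquad c_\epsilon=\|(1+1/\epsilon)^{N/2}\Psi\| .
$$

By the Cauchy–Schwarz inequality, $\sum_kx^k/\sqrt{k!}\le\sqrt2\,e^{x^2}$. Therefore

$$
\|e^K\Psi\|\le\sqrt2\,c_\epsilon\,e^{(1+4\epsilon)\|\kappa\|^2}.
$$

Repeating the argument of Sec. III B with $\kappa=-g_*/[2(1+4\epsilon)]$, we obtain

$$
\|\varrho_{CC'}\|_1\le2\,c_\epsilon c'_\epsilon\,\exp\Big(-\frac{W_*}{1+4\epsilon}\Big).
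$$

Since $\epsilon$ is arbitrary, the lower bounds $\Gamma_0$ and $\Gamma$ on the damping rate hold for every fixed initial state of this class.
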